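\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{result}[theorem]{Result}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\MI}{\mathrm{I}}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\Dist}{\mathit{Dist}}
\newcommand{\clip}{\mathrm{clip}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
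\newcommand{\one}{\mathbf{1}}

\title{Tight Instance-Optimality Gaps for\\ Learning Distributions from Block Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A file is read in blocks of $B$ items, and we want its histogram or its cumulative distribution function to within $\pm\eps$, with probability $1-\delta$. Can one algorithm keep up, on every input, with the best correct algorithm for that input? Narayanan, Rozho\v{n}, T\v{e}tek and Thorup (FOCS 2024) came within a factor of $O(1+\log\eps^{-1}/\log\delta^{-1})$ for histograms, and lost a further $\log\log\eps^{-1}$ for distribution functions.

We determine the best possible factor. When blocks are sampled independently and the alphabet has $s$ letters, it is
\[
\Theta\left(\sqrt{1+\frac{\log\min(B,s,\eps^{-1})}{\log\delta^{-1}}}\right)
\]
for both problems. In particular, ordinary distribution learning ($B=1$) has instance-optimal algorithms in both the $\ell_\infty$ and the Kolmogorov--Smirnov distance. The same formula holds in the I/O model for files of at least $\eps^{-3}\log\delta^{-1}$ blocks. For shorter files, down to the worst-case sample size, we bound the additional loss, and we show that this bound is tight when all blocks can be distinct.

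The algorithm is a doubling rule. The main step of its analysis shows that, for every distribution, verifying the expectations of $k$ bounded functions is at most about $\sqrt{\log k}$ times cheaper than learning them.
\end{abstract}

\section{Introduction}

A large file is stored in blocks of $B$ items, and one read returns one block. We would like to know how the items are distributed: either the frequency of every letter, or the fraction of items below every threshold. When may we stop reading? If each block repeats a single item, then error $\eps$ with failure probability $\delta$ can require $\Theta(\eps^{-2}\log\delta^{-1})$ reads. If all blocks look alike, $O(\eps^{-1}\log\delta^{-1})$ reads are enough to see that they do. A good algorithm should find out which kind of file it has been given.

Narayanan, Rozho\v{n}, T\v{e}tek and Thorup \cite{NRTT} made this goal precise using \emph{instance optimality}. On each input, an algorithm is compared with the fastest algorithm for that input, among those that are correct on all inputs. The smallest ratio that a single algorithm can guarantee is the \emph{instance-optimality gap} of the problem. They showed that the gap is constant for estimating a mean, and they determined it for estimating one quantile. For learning the whole distribution they proved the upper bounds
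\begin{equation}\label{eq:old}
O\left(1+\frac{\log\eps^{-1}}{\log\delta^{-1}}\right)
\qquad\text{and}\qquad
O\left(\log\log\eps^{-1}\cdot\left(1+\frac{\log\eps^{-1}}{\log\delta^{-1}}\right)\right)
\end{equation}
in the $\ell_\infty$ and the Kolmogorov--Smirnov (KS) distance, respectively. They gave no lower bound on these two gaps.

In this paper we determine both gaps up to constant factors. They are attained by the following rule (Algorithm~\ref{alg:main}).
\begin{quote}
Draw two samples of the same size. If they give nearly the same answer, and the variance between blocks is small for this sample size, return that answer. Otherwise, double the size and start again.
\end{quote}

\paragraph{How to read this paper.}
Section~\ref{sec:results} states the results and explains the ideas, and Section~\ref{sec:prelim} collects definitions and tools. Section~\ref{sec:learning} analyzes the algorithm for independent samples. Its central step, Proposition~\ref{prop:pin}, can be read on its own. Section~\ref{sec:io} treats the I/O model, and Section~\ref{sec:gap} shows that no algorithm has a better ratio.

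\subsection{Our results and techniques}\label{sec:results}

Throughout, $0<\eps\le1/10$ and $0<\delta\le1/3$. The alphabet size $s\ge2$ and the block size $B\ge1$ are arbitrary. We write
\[
L=\log\delta^{-1},\qquad \gamma=\sqrt{1+\frac{\log\min(B,s,\eps^{-1})}{L}}.
\]

\subsubsection{Results on sequential estimation}

In this setting the algorithm draws independent blocks from an unknown distribution and chooses when to stop. Each block is viewed as a distribution over letters, and the goal is to learn the mixture of these distributions. We allow $B=\infty$, in which case a block is an arbitrary distribution.

\begin{result}[Theorems~\ref{thm:main} and~\ref{thm:gap}]\label{res:seq}
The instance-optimality gap of learning a mixture distribution is $\Theta(\gamma)$, both in $\ell_\infty$ and in KS distance.
\end{result}

For constant $\delta$ and unrestricted blocks, the gap is thus $\Theta(\sqrt{\log\eps^{-1}})$. This improves the bounds $O(\log\eps^{-1})$ and $O(\log\eps^{-1}\log\log\eps^{-1})$ of \eqref{eq:old}, and it shows that a constant ratio is impossible. A constant ratio is possible exactly when $\min(B,s,\eps^{-1})\le\delta^{-O(1)}$. This includes $B=1$, the usual problem of learning a distribution from samples. The algorithm uses neither $B$ nor $s$.

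\subsubsection{Results on I/O-efficient estimation}

Here the input is a fixed file of $N$ blocks. As in \cite{NRTT}, the cost of an algorithm on a file is its cost on the worst ordering of the blocks. We consider all $N\ge L/\eps^2$, that is, all files that are at least as long as the worst-case sample size.

\begin{result}[Theorems~\ref{thm:io}, \ref{thm:gap} and~\ref{thm:short}]\label{res:io}
For histograms and for empirical distribution functions, the order-oblivious instance-optimality gap is at least $\Omega(\gamma)$ and at most
\[
O\left(\gamma+\sqrt{\frac{L}{N\eps^3}}\right).
\]
In particular, it is $\Theta(\gamma)$ for $N\ge L/\eps^3$. The upper bound is tight for every $N\ge L/\eps^2$ if $s^{\lfloor B/2\rfloor}\ge N$ or if the items are real numbers.
\end{result}

The case $s=2$ is the problem of counting ones in a bit string. For it, with $B\ge2\lceil\log_2N\rceil$, the gap is $\Theta(1+\sqrt{L/(N\eps^3)})$. The equivalence between the two settings in \cite{NRTT} is stated without a condition on the length of the input, but its proof takes the input to be long. Result~\ref{res:io} shows that such a condition is necessary, and gives the exact one for bit counting. We do not determine the gap for $N<L/\eps^2$, or for $N<L/\eps^3$ when the alphabet and the blocks are both too small for the last sentence of Result~\ref{res:io}.

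\subsubsection{Our techniques}

\paragraph{Where the square root comes from.}
An algorithm tailored to one input already knows the answer, and only has to \emph{test} that it was given this input. A general algorithm has to \emph{learn} the answer. For a distribution on $d$ points and total variation distance, testing is $\sqrt d$ times cheaper than learning. Total variation distance is a maximum over $2^d$ sets, so blocks of size $2^d$ can encode it as an $\ell_\infty$ or KS distance. This gives the lower bound on the gap.

\paragraph{A lower bound for every instance.}
The harder direction is to show that testing never saves more than this. The lower bounds of \cite{NRTT} perturb one coordinate at a time, so they do not account for the number of coordinates. We need a random perturbation that works however the $k$ coordinates are correlated.

We let the learner's own error supply it. Draw $m$ samples, and let $G$ be the coordinate on which their average errs most, together with the sign of the error. Conditioned on $G$, the samples are biased by that error on average. They are no longer independent. However, $G$ carries only $\log 2k$ nats of information. After conditioning also on a suitable number of the samples, any $n$ of the others are within divergence $O((n/m)^2\log 2k)$ of being independent. So a tester with $n\ll m/\sqrt{\log 2k}$ samples cannot tell the true distribution from a biased one.

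\paragraph{Block size and constant factors.}
Two further steps are needed. The number $k$ must be reduced to a polynomial in $\min(B,s,\eps^{-1})$. The argument above also loses a constant factor in the \emph{accuracy}, which has to be converted into a constant factor in the \emph{number of samples}. For general function classes such a conversion fails. We split each coordinate into a small bounded part and a remainder. The bounded part behaves like a Gaussian, so its error decays at the usual rate. For histograms, the remainder is sparse, and sparse coordinates are as hard to test as to learn. For distribution functions, we control the remainder by monotonicity.

\paragraph{Sampling without replacement.}
A tester that knows the blocks of a file can also look for duplicates. This is the source of the second term in Result~\ref{res:io}. To show that it gains nothing more, we use that all our perturbations are close to the input in relative entropy. They can therefore be realized by changing few blocks of the file.

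\subsection{Related work}

\paragraph{Sequential estimation and instance optimality.}
Using a first sample to set the size of a second one goes back to Stein \cite{Stein}. Instance-wise lower bounds for a single mean appear in \cite{DKLR,DLSV,NRTT}, and we reuse their two perturbations in Lemmas~\ref{lem:test} and~\ref{lem:var}. Stopping when a symmetrized sample shows a small error is an idea of Koltchinskii et al.\ \cite{Kol}. Order-oblivious instance optimality was introduced in \cite{ABC}. Competitors that know the input up to relabeling are also studied in \cite{BGN}.

\paragraph{Learning in $\ell_\infty$.}
Distribution-dependent and empirical bounds on the $\ell_\infty$ error of the empirical distribution are given in \cite{BV,KP,CKL}. They concern independent letters or independent coordinates, and a fixed sample size. Our question is how a stopping rule compares with all other correct stopping rules, with arbitrary dependence inside a block.

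\paragraph{Testing versus learning.}
The closest result to Proposition~\ref{prop:pin} is due to Bun, Desai and Ferreira Pinto \cite{BDF}. For a class of Boolean functions whose Rademacher complexity is still large at $m\ge C/\eps^2$ samples, they show that identity testing needs $\Omega(\sqrt m)$ samples. For a class of $k$ functions we obtain $\Omega(m/\sqrt{\log 2k})$, which is stronger when $m\gg\log 2k$. Conditioning on a few variables to make the others nearly independent is the pinning, or correlation rounding, technique \cite{Mon,RT}. It is also behind information-theoretic de Finetti theorems \cite{BH,BGK}. We apply it to a sample conditioned on the location of its largest error. We also use the soft-maximum form of Lindeberg's method \cite{Cha,CCK}, and the truncated second moment method from sparse signal detection \cite{IS}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}

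Logarithms are natural, $[n]=\{1,\dots,n\}$, and $x_+=\max(x,0)$. Constants in asymptotic notation are absolute. For a distribution $D$ and a function $g$, we write $Dg=\E_{X\sim D}\,g(X)$ and $\|g\|_2=(Dg^2)^{1/2}$. The distribution with density $w$ with respect to $D$ is $wD$.

Let $\cG$ be a countable class of uniformly bounded functions. For independent $X_i\sim D$ and independent uniform signs $\xi_i$, define
\[
R_n(\cG)=\E\sup_{g\in\cG}\Big|\frac1n\sum_{i=1}^n g(X_i)-Dg\Big|,\qquad
\Rad_n(\cG)=\E\sup_{g\in\cG}\Big|\frac1n\sum_{i=1}^n\xi_i g(X_i)\Big|.
\]
By Jensen's inequality, $R_n$ is non-increasing in $n$. It is subadditive under unions and under pointwise sums of classes.

\subsection{Tools}

\begin{fact}[Symmetrization and contraction \cite{LT}]\label{fact:sym}
We have $R_n(\cG)\le2\Rad_n(\cG)$. If $Dg=0$ for all $g\in\cG$, then $\Rad_n(\cG)\le2R_n(\cG)$. If $\varphi_1,\dots,\varphi_n$ are $1$-Lipschitz and vanish at $0$, then for every bounded $A\subseteq\R^n$,
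\[
\E\sup_{a\in A}\Big|\sum_i\xi_i\varphi_i(a_i)\Big|\le2\,\E\sup_{a\in A}\Big|\sum_i\xi_ia_i\Big|.
\]
\end{fact}

\begin{fact}[Talagrand's inequality, in the form of \cite{KR}]\label{fact:tal}
Suppose that $|g-Dg|\le b$ and $\Var[g]\le v$ for all $g\in\cG$. Let $Z=\sup_g|\frac1n\sum_ig(X_i)-Dg|$. Then $\Var[Z]\le(v+2b\,\E Z)/n$, and for $x>0$,
\[
\P(|Z-\E Z|\ge x)\le2\exp\left(-\frac{nx^2}{2v+4b\,\E Z+3bx}\right).
\]
\end{fact}

\begin{fact}\label{fact:kl}
If a randomized test accepts with probability at least $p$ under $P$ and at most $q\le 1$ under $Q$, then $\KL(P\|Q)\ge p\log(1/q)-\log2$.
\end{fact}

The next three lemmas are standard in spirit. They are proved in Appendix~\ref{sec:deferred}.

\begin{lemma}\label{lem:union}
Let $\cG=\cG_1\cup\dots\cup\cG_k$ be as in Fact~\ref{fact:tal}. Then
\[
R_n(\cG)=O\left(\max_lR_n(\cG_l)+\sqrt{\frac{v\log2k}{n}}+\frac{b\log2k}{n}\right).
\]
\end{lemma}

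\begin{lemma}\label{lem:chain}
If $a_i(t)\in[0,w_i]$ is non-decreasing in $t$ for each $i$, then $\E\sup_t|\sum_i\xi_ia_i(t)|\le2(\sum_iw_i^2)^{1/2}$.
\end{lemma}

\begin{lemma}\label{lem:lind}
Let $\cG$ be a finite class as in Fact~\ref{fact:tal}, and let $\Lambda\ge\max(1,\log2|\cG|)$. For all integers $n,K\ge1$,
\[
R_{Kn}(\cG)\le\frac{R_n(\cG)+O(\sqrt{v/n})}{\sqrt K}+O\left(\frac{b\Lambda^2}{n}\right).
\]
\end{lemma}

\subsection{Sequential estimation setting}

The alphabet is $S=[s]$. For the KS distance we also allow $S=\R$, and then $s=\infty$. Let $\Dist_B(S)$ be the set of empirical distributions of sequences of $B$ letters, and let $\Dist_\infty(S)$ be the set of all distributions on $S$. We call the elements of $\Dist_B(S)$ \emph{blocks}. The input is a distribution $D$ over blocks, and its mixture is $M(D)=\E_{X\sim D}[X]$. Each of our two problems is described by a class $\cF$ of functions from blocks to $[0,1]$.
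\begin{enumerate}
\item For learning in $\ell_\infty$, the class consists of $f_j(X)=X(\{j\})$ for $j\in S$.
\item For learning in KS distance, it consists of $f_t(X)=X((-\infty,t])$ for $t\in\Q$.
\end{enumerate}
The distance between $M(D)$ and $M(Q)$ is then $\|D-Q\|=\sup_{f\in\cF}|Df-Qf|$. We write $\sigma^2=\sup_{f\in\cF}\Var_D[f]$.

An algorithm is \emph{correct} if, for every $D$, it halts and outputs a distribution within distance $\eps$ of $M(D)$ with probability at least $1-\delta$. Its expected number of samples is $T(A,D)$.

\begin{definition}
Let $\OPT(D)=\inf_AT(A,D)$. The \emph{instance-optimality gap} is $\inf_A\sup_DT(A,D)/\OPT(D)$. Both infima range over correct algorithms.
\end{definition}

\subsection{I/O estimation model}

An input $I=(x_1,\dots,x_N)$ consists of $N$ blocks, each a sequence of $B<\infty$ letters. The algorithm knows $N$ and reads any block at unit cost. Let $D_I$ be the law of the empirical distribution of a uniformly random block of $I$. The goal is to learn $M(D_I)$, and the distance between inputs $I$ and $I'$ is $\|D_I-D_{I'}\|$. The cost $T(A,I)$ is the maximum, over all orderings of the blocks of $I$, of the expected number of reads. Correctness, $\OPT(I)$ and the gap are defined as above, over inputs of $N$ blocks. We always assume $N\ge L/\eps^2$.

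A sequential algorithm can be run in this model by reading uniformly random blocks with replacement. Its cost on $I$ is then $T(A,D_I)$.

\section{Learning Mixture Distributions}\label{sec:learning}

This section proves the upper bound in Result~\ref{res:seq}. From now on, $A^*$ denotes Algorithm~\ref{alg:main}, where $C_0$ is a large constant.

\begin{theorem}\label{thm:main}
For both problems, $A^*$ is correct and $T(A^*,D)=O(\gamma)\cdot\OPT(D)$ for every $D$.
\end{theorem}

\subsection{Upper bound}

\begin{algorithm}[ht]
\caption{Learning a mixture distribution}\label{alg:main}
\For{$i=0,1,2,\dots$}{
$n\gets2^i\lceil C_0L/\eps\rceil$ and $\theta_i\gets n\eps^2/(C_0L)$\;
Draw fresh samples $X_1,\dots,X_n,X'_1,\dots,X'_n$\;
$\hat d\gets\sup_{f\in\cF}\big|\frac1n\sum_l(f(X_l)-f(X'_l))\big|$\;
$\hat v\gets\sup_{f\in\cF}\frac1{2n}\sum_l(f(X_l)-f(X'_l))^2$\;
\lIf{$\hat d\le\eps/4$ and $\hat v\le\theta_i$}{\Return $\frac1n\sum_lX_l$}
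}
\end{algorithm}

\begin{theorem}\label{thm:alg}
The algorithm $A^*$ is correct. If $R_{m}(\cF)\le\eps/64$, then
\[
T(A^*,D)=O\left(m+\frac L\eps+\frac{L\sigma^2}{\eps^2}\right).
\]
In particular, $T(A^*,D)=O(L/\eps^2)$ for every $D$.
\end{theorem}

\begin{proof}
We start with correctness. Note that $\theta_i\ge2^i\eps$, and that $R_n(\cF)\le\E\hat d\le2R_n(\cF)$ by Jensen's inequality and the triangle inequality.

Call round $i$ \emph{early} if $\theta_i<\sigma^2/4$. In an early round, some $f$ has variance greater than $2\theta_i$. This variance is the mean of $(f(X)-f(X'))^2/2\in[0,1]$. By the Chernoff bound, the round stops with probability at most $e^{-n\theta_i/4}\le e^{-2^iC_0L/4}$.

Number the other rounds $j=0,1,\dots$. In the $j$th of them, $\theta_i\ge2^j\max(\eps,\sigma^2/4)$, and so $n\eps^2/(\sigma^2+\eps)\ge2^jC_0L/5$. If $R_n(\cF)\le\eps/2$, a wrong answer requires the error to exceed its mean by $\eps/2$. If $R_n(\cF)>\eps/2$, stopping requires $\hat d\le\E\hat d/2$, where $\E\hat d>\eps/2$. By Fact~\ref{fact:tal}, either event has probability at most
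\[
2\exp\big(-\Omega(n\eps^2/(\sigma^2+\eps))\big)\le2\exp(-\Omega(2^jC_0L)).
\]
For large $C_0$, these bounds sum over all rounds to less than $\delta$.

We turn to the cost. Consider a round with $n\ge m$ and $\theta_i\ge8\sigma^2+\eps$. Then $\E\hat d\le\eps/32$. The function $z^2/2$ is $1$-Lipschitz on $[-1,1]$, and $f(X)-f(X')$ is symmetric. Hence Fact~\ref{fact:sym} gives $\E\hat v\le\sigma^2+4\E\hat d\le\theta_i/8$. By Markov's inequality, the round stops with probability at least $3/4$. The sample size only doubles between rounds, so the expected cost is within a constant factor of the size of the first such round.

Finally, Fact~\ref{fact:sym} and Lemma~\ref{lem:chain} give $R_m(\cF)\le4/\sqrt m$ for the KS class. Each function in the $\ell_\infty$ class is a difference of two functions in the KS class, so there $R_m(\cF)\le8/\sqrt m$.
\end{proof}

\subsection{Lower bound}

We first turn an arbitrary competitor into a test with a fixed number of samples. The lemma covers both settings.

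\begin{lemma}\label{lem:test}
Fix a constant $a\ge200$. Suppose that a correct algorithm has cost $T$ on $D$ (or on $I$). Then there is a test that uses at most $n$ samples (or reads), where $L/\eps\le n=O(aT)$, with the following properties. It accepts $D$ (or any ordering of $I$) with probability at least $0.999$. It accepts any input at distance more than $2\eps$ with probability at most $\delta^a$.
\end{lemma}

\begin{proof}
In the I/O model, let $D=D_I$. Run the algorithm for at most $\lfloor20T\rfloor$ samples, and accept if it halts with an output within $\eps$ of $M(D)$. The given input is accepted with probability at least $2/3-1/20>0.6$, and a distant one with probability at most $\delta$. The majority of $j$ independent runs accepts a distant input with probability at most $(4\delta(1-\delta))^{j/2}\le\delta^{j/20}$. So some $j=O(a)$ gives both properties, with $n_0=O(aT)$ samples.

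Choose $f\in\cF$ and a block $x$ with $f(x)\in\{0,1\}$ and $|f(x)-Df|\ge1/2$. Replace each sample, or each block of $I$, by $x$ independently with probability $6\eps$. With probability at least $0.999(1-6\eps)^{n_0}\ge0.999e^{-10\eps n_0}$, the test sees no replaced block and accepts. In the sequential setting, the new input is at distance at least $3\eps$. In the I/O model, the Chernoff bound shows that it is at distance more than $2\eps$, except with probability $e^{-\eps N/6}\le\delta^{5/3}$. Thus $0.999e^{-10\eps n_0}\le\delta^{200}+\delta^{5/3}\le0.999\,\delta$, which gives $n_0\ge L/(10\eps)$. Take $n=10n_0$.
\end{proof}

Our arguments will only need the test to reject distributions that are close to $D$ in relative entropy. This matters in Section~\ref{sec:io}.

\begin{definition}
A distribution $Q$ is \emph{far} if $\sup_{f\in\cF}|Qf-Df|\ge3\eps$. An \emph{$(n,\eta)$-tester} for $D$ is a randomized test on $n$ independent samples that accepts $D$ with probability at least $0.99$, and accepts every far $Q$ with $\KL(Q\|D)\le\eta$ with probability at most $\delta^{200}$.
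\end{definition}

The next proposition uses no structure of $\cF$. It holds for any class of functions with values in $[0,1]$.

\begin{proposition}\label{prop:pin}
Let $\cF_0\subseteq\cF$ consist of $k$ functions, and let $r$ be an integer with $r>\sqrt{\log(2k)/L}$. If $D$ has an $(n,\eta)$-tester with $\eta\ge100\log(2k)/(rn)$, then
\[
R_{2rn}(\cF_0)\le6\eps+\frac{2\sigma}{\sqrt{2rn}}+\frac{4}{2rn}.
\]
\end{proposition}

\begin{proof}
Put $m=2rn$ and $R=R_m(\cF_0)$, and suppose that $R$ exceeds the stated bound. Draw $X_1,\dots,X_m$ from $D$. Among the $2k$ functions $\pm(f-Df)$ with $f\in\cF_0$, let $G$ be the one with the largest empirical mean, with ties broken by a fixed order. Let $Z$ be that mean, so $\E Z=R$. Since $G$ is a symmetric function of the sample, the $X_i$ are exchangeable given $G$.

\textbf{Making the samples nearly independent:}
Consider the mutual informations
\[
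a_i=\MI(X_i;G,X_{<i})=\MI(X_i;G\mid X_{<i}).
\]
By exchangeability, $a_{i+1}\ge\MI(X_{i+1};G,X_{<i})=a_i$. By the chain rule, $\sum_{i\le m}a_i\le\log2k$. Hence $a_{rn}\le\log(2k)/(rn)$. The $r$ differences $a_{t+n}-a_{t+1}$ for $t\in\{0,n,\dots,(r-1)n\}$ sum to at most $a_{rn}$. Fix such a $t$ with
\[
a_{t+n}-a_{t+1}\le\frac{\log2k}{r^2n}.
\]
Let $W=(G,X_1,\dots,X_t)$ and $Y_i=X_{t+i}$ for $i\in[n]$. Let $Q_W$ be the conditional law of $Y_1$ given $W$, which is also that of every $X_i$ with $i>t$.

We compare two laws of $(W,Y)$. The first, $P_0$, is the true one. Under it, $Y$ on its own has law $D^{\otimes n}$. Under the second, $P_1$, the variable $W$ has the same law and $Y\sim Q_W^{\otimes n}$ given $W$. By the chain rule,
\begin{equation}\label{eq:pin}
\KL(P_0\|P_1)=\sum_{i=1}^n\MI(Y_i;Y_{<i}\mid W)=\sum_{i=1}^n(a_{t+i}-a_{t+1})\le\frac{\log2k}{r^2}<L.
\end{equation}

\textbf{$Q_W$ is often far:}
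Let $\Delta=Q_WG$ be the mean of the function $G$ under $Q_W$. By exchangeability,
\[
\Delta=\E\Big[\frac1{m-t}\sum_{i>t}G(X_i)\Bigm|W\Big]\qquad\text{and}\qquad\E\Delta=\E\,G(X_1)=R.
\]
Jensen's inequality, applied first to the conditioning and then to the $t$ omitted centered terms, gives
\[
\E\Delta^2\le\frac{1}{(m-t)^2}\,\E\max_{f\in\cF_0}\Big(\sum_{i>t}(f(X_i)-Df)\Big)^2\le\frac{m^2}{(m-t)^2}\,\E Z^2\le4\,\E Z^2.
\]
By Fact~\ref{fact:tal} and our assumption on $R$, we have $\Var[Z]\le(\sigma^2+2R)/m\le R^2$. So $\E\Delta^2\le8R^2$. By the Cauchy--Schwarz inequality, $R/2\le\sqrt{\E\Delta^2\cdot\P(\Delta\ge R/2)}$, and hence $\P(\Delta\ge R/2)\ge1/32$. On this event $Q_W$ is far, because $DG=0$ and $R/2>3\eps$.

\textbf{The tester cannot succeed:}
We have $\E\,\KL(Q_W\|D)=a_{t+1}\le\eta/100$. Consider the event that $Q_W$ is far, $\KL(Q_W\|D)\le\eta$, and the tester accepts $Y$. Under $P_0$ it has probability at least $1/32-0.01-0.01>0.01$. Under $P_1$ it has probability at most $\delta^{200}$. Fact~\ref{fact:kl} gives $\KL(P_0\|P_1)\ge2L-\log2>L$, which contradicts \eqref{eq:pin}.
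\end{proof}

\subsection{From a tester to a bound on the algorithm}\label{sec:core}

Set $C_1=10^4$ and $C_2=e^{33}$. The following theorem is what we use in both settings.

\begin{theorem}\label{thm:core}
Let $n\ge L/\eps$ and $m\ge\gamma n$ be integers such that $u=L/(m\eps^2)\ge2$. If $D$ has an $(n,\eta)$-tester with $\eta=C_1L\log(u)/m$, then $T(A^*,D)=O(m)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let a correct algorithm have cost $T$ on $D$. Lemma~\ref{lem:test} gives an $(n,\infty)$-tester with $L/\eps\le n=O(T)$. Put $m=\lceil\gamma n\rceil$. If $L/(m\eps^2)\ge2$, Theorem~\ref{thm:core} gives $T(A^*,D)=O(m)$. Otherwise, Theorem~\ref{thm:alg} gives $T(A^*,D)=O(L/\eps^2)=O(m)$.
\end{proof}

For the rest of Section~\ref{sec:learning}, we assume the hypotheses of Theorem~\ref{thm:core}. Define
\[
\kappa=\min(B,s,u),\qquad\Lambda=\log(2C_2\kappa^2),\qquad\tau=\Lambda^{-2}.
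\]
Since $m\eps\ge L$, we have $u\le1/\eps$. Consequently,
\begin{equation}\label{eq:params}
\Lambda=O(\gamma^2L)\qquad\text{and}\qquad\eta\ge100L\Lambda/m.
\end{equation}
Let $K$ be a large integer and $m^*=K^2m$. We will prove that
\begin{equation}\label{eq:goal}
R_{m^*}(\cF)=O(\eps/\sqrt K),
\end{equation}
where, as everywhere below, the implied constant does not depend on $K$. For a large enough constant $K$, the right-hand side is at most $\eps/64$. Theorem~\ref{thm:core} then follows from Theorem~\ref{thm:alg} and the next lemma.

\begin{lemma}\label{lem:var}
We have $\sigma^2+\eps=O\big(m\eps^2/(L+\log\Lambda)\big)$. In particular,
\begin{equation}\label{eq:free}
\sqrt{\frac{\sigma^2\log\Lambda}{m^*}}+\frac{\log\Lambda}{m^*}=O(\eps/K).
\end{equation}
\end{lemma}

\begin{proof}
Let $L'=L+\log\Lambda$. By \eqref{eq:params}, $L'\le L+\sqrt\Lambda=O(\gamma L)$. Therefore $\eps\le n\eps^2/L=O(m\eps^2/L')$.

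Now let $f\in\cF$ have variance $v\ge6\eps$, and put $h=3\eps(f-Df)/v$. Then $|h|\le1/2$, and $Q=(1+h)D$ is far. Both $\KL(Q\|D)$ and $\KL(D\|Q)$ are at most $Dh^2=9\eps^2/v$. If $9\eps^2/v>\eta$, then $v=O(m\eps^2/L')$, because $\eta\ge L'/m$. Otherwise, the tester distinguishes $D$ from $Q$, and Fact~\ref{fact:kl} gives $9n\eps^2/v\ge L$. Again $v=O(m\eps^2/L')$.
\end{proof}

Let $\clip(z)=\max(-\tau,\min(\tau,z))$. We split each centered function into a bounded part and a remainder:
\[
f^\flat=\clip(f-Df),\qquad f^\sharp=f-Df-f^\flat=(f-Df-\tau)_+-(Df-f-\tau)_+.
\]
Each of these parts is a $1$-Lipschitz function of $f$. So it has variance at most $\sigma^2$ and takes values in an interval of length $1$.

\begin{lemma}\label{lem:flat}
If $\cF_0\subseteq\cF$ has at most $C_2\kappa^2$ functions, then $R_{m^*}(\{f^\flat:f\in\cF_0\})=O(\eps/\sqrt K)$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:pin} with $r=\lceil m/n+\sqrt{\Lambda/L}\,\rceil$. By \eqref{eq:params}, its hypotheses hold and $m\le rn=O(m)$. Thus $2rn\le Km$ for large $K$, and Lemma~\ref{lem:var} gives $R_{Km}(\cF_0)=O(\eps)$. By Fact~\ref{fact:sym}, the clipped class satisfies $R_{Km}\le8R_{Km}(\cF_0)=O(\eps)$. Now apply Lemma~\ref{lem:lind} to the clipped class, with sample size $Km$, $b=2\tau$ and $v=\sigma^2$. Its last term is $O(1/(Km))=O(\eps/K)$.
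\end{proof}

\subsection{Learning distributions in \texorpdfstring{$\ell_\infty$}{the maximum norm}}

A block can put mass at least $1/b$ on at most $b$ letters. The next lemma uses this to show that all but $O(b^2)$ coordinates are as easy to learn as to test.

\begin{lemma}\label{lem:sparse}
Let $1\le b\le\infty$. For each $j\in S$, let $y_j$ be a function with $0\le y_j\le f_j$ that vanishes wherever $f_j<1/b$. Then there is a set $H$ of at most $C_2\min(b,u)^2$ letters such that $R_{m^*}(\{y_j:j\notin H\})=O(\eps/K)$.
\end{lemma}

\begin{proof}
Ignore the letters with $y_j=0$ almost surely. For each other letter, define $\lambda_j>0$ by
\[
D\big[y_j(e^{\lambda_jy_j}-1)\big]=16\eps.
\]
Renumber the letters so that $\lambda_1\le\lambda_2\le\cdots$, and let $H$ consist of those with index at most $C_2\min(b,u)^2$. Put $c=10^{-3}$. Claim~\ref{cl:price} below shows that $m\eps\lambda_j\ge c\log j$ for $j\notin H$.

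For $z\ge0$ and $|\theta|\le1$, comparing power series gives $e^{\theta z}-1-\theta z\le\theta^2z(e^z-1)$. Hence
\[
\log D\exp\big(\pm\lambda_j(y_j-Dy_j)/K\big)\le16\eps\lambda_j/K^2.
\]
For $j\notin H$ and $x>16$, the mean of $y_j$ over $m^*$ samples therefore deviates from $Dy_j$ by at least $x\eps/K$ with probability at most
\[
2e^{-(x-16)m\eps\lambda_j}\le2j^{-c(x-16)}.
\]
Summing over $j\ge2$ and integrating over $x$ proves the lemma.
\end{proof}

\begin{claim}\label{cl:price}
In the proof above, $m\eps\lambda_k\ge c\log k$ for every $k>C_2\min(b,u)^2$.
\end{claim}

\begin{proof}
Suppose that $m\eps\lambda_k<c\log k$. Some $j\le k$ has $Df_j\le1/k$, so $16\eps\le(e^{\lambda_k}-1)/k$. Since $m\eps\ge1$, we get
\[
k^c>(1+\eps k)^{m\eps}\ge m\eps^2k\ge k/u.
\]
Thus $k<u^2$, and it follows that $k>C_2b^2$.

\textbf{Perturbations with disjoint supports:}
Discard the letters with $Df_j>1/(4b)$. At least $k/2$ of the first $k$ letters remain. For each of them, the set $E_j=\{f_j\ge1/b\}$ has $D(E_j)\le1/4$. Every block lies in at most $b$ of these sets.

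Select each remaining letter independently with probability $1/(4b)$. For a selected letter $j$, let $E'_j$ be the part of $E_j$ that lies in the set of no other selected letter, and put $h_j=(e^{\lambda_jy_j}-1)\one_{E'_j}$. Given that $j$ is selected, each block of $E_j$ is removed with probability at most $1/4$. By Markov's inequality, $D[y_jh_j]\ge8\eps$ with probability at least $1/2$. So some selection contains a set $J$ of at least $k/(16b)\ge\sqrt k$ letters with $D[y_jh_j]\ge8\eps$. The functions $h_j$ for $j\in J$ have disjoint supports.

\textbf{The tester must reject them:}
Fix $j\in J$, and write $\alpha_j=Dh_j$ and $\zeta=16c\log(k)/m$. Then
\[
D[h_j\log(1+h_j)]\le16\eps\lambda_j\le\zeta\le32c\log(u)/m\le\min(\eta,1/2).
\]
As $z\le2+z\log(1+z)$ for $z\ge0$, we have $\alpha_j\le2D(E_j)+\zeta\le1$. Let $Q_j=(1+h_j)D/(1+\alpha_j)$. On $E_j$ we have $f_j-Df_j\ge\frac34f_j\ge\frac34y_j$. Therefore
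\[
Q_jf_j-Df_j=\frac{D[(f_j-Df_j)h_j]}{1+\alpha_j}\ge3\eps,\qquad
\KL(Q_j\|D)\le\frac{\alpha_j+\zeta}{1+\alpha_j}-\log(1+\alpha_j)\le\zeta\le\eta.
\]

Let $\Pi_0$ and $\Pi_j$ be the laws of the Poisson processes with intensities $2nD$ and $2n(1+h_j)D$. Given a point set, reject if it has fewer than $n$ points. Otherwise, run the tester on $n$ of the points, chosen at random. This accepts $\Pi_0$ with probability at least $0.99(1-2/n)\ge0.79$, and each $\Pi_j$ with probability at most $0.01$. So $\Pi_0$ has total variation distance at least $3/4$ from the average of the $\Pi_j$.

\textbf{Hardness of distinguishing:}
Under $\Pi_0$, the likelihood ratios $\cL_j=d\Pi_j/d\Pi_0$ have mean $1$. They are independent, because the supports of the $h_j$ are disjoint. Moreover,
\[
\E[\cL_j\log\cL_j]=2nD[(1+h_j)\log(1+h_j)-h_j]\le2n\zeta\le32c\log k.
\]
Since $z\log z\ge-1$ and $\log k\ge33$, we obtain
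\[
\E\big[\cL_j\one_{\cL_j>k^{1/4}}\big]\le\frac{4(32c\log k+1)}{\log k}\le\frac14.
\]
The truncated variables $\cL_j\one_{\cL_j\le k^{1/4}}$ have variance at most $k^{1/4}$. Hence
\[
\E\Big|\frac1{|J|}\sum_{j\in J}\cL_j-1\Big|\le\sqrt{\frac{k^{1/4}}{|J|}}+\frac12<1.
\]
The total variation distance is half of the left-hand side, which is a contradiction.
\end{proof}

\begin{proof}[Proof of \eqref{eq:goal} for $\ell_\infty$]
Apply Lemma~\ref{lem:sparse} with $y_j=f_j$ and $b=B$. This handles all letters outside a set $H$. Since also $|H|\le s$, we have $|H|\le C_2\kappa^2$. Lemma~\ref{lem:flat} handles the functions $f_j^\flat$ for $j\in H$.

It remains to handle the functions $f_j^\sharp$. At most $1/\tau$ letters have $Df_j>\tau$. For the others, $f_j^\sharp=(f_j-Df_j-\tau)_+$ satisfies the hypothesis of Lemma~\ref{lem:sparse} with $b=1/\tau$. A second application of that lemma leaves only $O(\Lambda^4)$ functions $f_j^\sharp$. For these, Lemma~\ref{lem:union} with singleton classes, together with \eqref{eq:free}, gives $R_{m^*}=O(\eps/K)$.
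\end{proof}

\subsection{Learning distributions in KS distance}

Write $F(t)=Df_t$. An \emph{interval} is a nonempty order-convex subset of $\Q$. For an interval $J$, let $\Delta_J=\sup_{t\in J}f_t-\inf_{t\in J}f_t$, which is a function of the block. Suprema and infima over $J$ are monotone limits, so they commute with expectations.

\begin{lemma}\label{lem:sharp}
We have $R_{m^*}(\{f_t^\sharp:t\in\Q\})=O(\eps/K)$.
\end{lemma}

\begin{proof}
We treat the functions $(f_t-F(t)-\tau)_+$. The negative parts are treated in the same way, after replacing $f_t$ by $1-f_t$ and reversing the order.

Partition $\Q$ into $O(\Lambda^2)$ intervals according to the value of $\lfloor F(t)/\tau\rfloor$. Fix one such interval $J$. Let $c=\sup_JF$ and $w=(\sup_Jf_t-c)_+$. The function $w$ is the limit of $(f_t-F(t))_+$ as $t$ increases through $J$, so $\|w\|_2\le\sigma$. For $t\in J$ we have $F(t)+\tau-c\ge0$, and hence
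\[
(f_t-F(t)-\tau)_+=\big((f_t-c)_+-\min(w,F(t)+\tau-c)\big)_+.
\]
Both terms in the last difference are non-decreasing in $t$ and lie in $[0,w]$. Condition on the sample and use Fact~\ref{fact:sym} and Lemma~\ref{lem:chain}. This shows that the functions indexed by $J$ have $R_{m^*}=O(\sigma/\sqrt{m^*})$. Lemma~\ref{lem:union} and \eqref{eq:free} finish the proof.
\end{proof}

\begin{lemma}\label{lem:grid}
There is a partition of $\Q$ into at most $4\kappa^2$ intervals $J$, each with $D\Delta_J^2=O(m\eps^2/\kappa)$.
\end{lemma}

\begin{proof}
Any interval $J$ can be split into at most $r$ intervals $J'$ with $D\Delta_{J'}^2\le D\Delta_J^2/r$. Indeed, the function $t\mapsto D[\Delta_Jf_t]$ is non-decreasing. Its oscillation on $J'\subseteq J$ is $D[\Delta_J\Delta_{J'}]\ge D\Delta_{J'}^2$, and its oscillation on $J$ is $D\Delta_J^2$. So it suffices to cut its range into $r$ equal parts.

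Using $r=\lceil\kappa\rceil$, it is now enough to find a partition into at most $\kappa+1$ intervals with $D\Delta_J^2=O(m\eps^2)$. If $\kappa=s$, cut at the letters, so that $\Delta_J=0$. If $\kappa=u$, split $\Q$ as above into $\lceil u\rceil$ intervals, so that $D\Delta_J^2\le1/u\le m\eps^2$.

If $\kappa=B$, let $c(t)$ be $F(t)$ rounded to the nearest multiple of $1/B$, and take the level sets of $c$. Every value of $f_t$ is a multiple of $1/B$, so $|c(t)-F(t)|\le|f_t-F(t)|$ pointwise. Hence $\|f_t-c(t)\|_2\le2\sigma$, and each level set has $\|\Delta_J\|_2\le4\sigma$. Now use Lemma~\ref{lem:var}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:goal} for the KS distance]
Lemma~\ref{lem:sharp} handles the functions $f_t^\sharp$. Choose a point $t_J$ in each interval $J$ of Lemma~\ref{lem:grid}. Lemma~\ref{lem:flat} handles the functions $f_{t_J}^\flat$. What remains is the union of the classes
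\[
\cG_J=\{f_t^\flat-f_{t_J}^\flat:t\in J\}.
\]
The functions in $\cG_J$ are bounded by $2\tau$, and their variance is at most $\Var[f_t-f_{t_J}]\le D\Delta_J^2$.

Given the sample, apply contraction with $\varphi_i(z)=\clip(z_i+z)-\clip(z_i)$, where $z_i=f_{t_J}(X_i)-F(t_J)$. This bounds $\Rad_{m^*}(\cG_J)$ by twice the same quantity for the functions $(f_t-f_{t_J})-(F(t)-F(t_J))$. Apply Lemma~\ref{lem:chain} to $f_t-\inf_Jf_t\in[0,\Delta_J]$, and use $|F(t)-F(t_J)|\le\|\Delta_J\|_2$. We obtain $R_{m^*}(\cG_J)=O(\|\Delta_J\|_2/\sqrt{m^*})$. Since $\Lambda=O(\kappa)$, Lemma~\ref{lem:union} gives
\[
R_{m^*}\Big(\bigcup_J\cG_J\Big)=O\left(\sqrt{\frac{\Lambda m\eps^2}{\kappa m^*}}+\frac{\tau\Lambda}{m^*}\right)=O(\eps/K).\qedhere
\]
\end{proof}

This completes the proofs of Theorems~\ref{thm:core} and~\ref{thm:main}.

\section{I/O-Efficient Learning}\label{sec:io}

\begin{theorem}\label{thm:io}
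Let $N\ge L/\eps^2$ and $\Gamma=\gamma+\sqrt{L/(N\eps^3)}$. For both problems and every input $I$ of $N$ blocks, $T(A^*,I)=O(\Gamma)\cdot\OPT(I)$.
\end{theorem}

Fix $I=(x_1,\dots,x_N)$ and $D=D_I$. A test that makes at most $n\le N$ reads can first shuffle the input. Every new position then shows a uniformly random block among those not yet seen. So we may regard the test of Lemma~\ref{lem:test} as a randomized function $\psi$ of $n$ blocks sampled without replacement. We need to convert it into a test on independent samples.

\begin{lemma}\label{lem:transfer}
The following holds for a large enough absolute constant $a$. Let $n\ge L/\eps$ and $\rho=n/N\le1/a$. Let $\psi$ be a test on $n$ blocks sampled without replacement. Suppose that it accepts $I$ with probability at least $0.999$, and every input of $N$ blocks at distance more than $2\eps$ with probability at most $\delta^a$.

Then there is a test on $2n$ independent samples that accepts $D$ with probability at least $0.99$ and has the following property. It accepts a far distribution $Q=wD$ with probability at most $\delta^{200}$ whenever $h=(w-1)_+$ and $\beta=Dh=d_{TV}(Q,D)$ satisfy
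\begin{equation}\label{eq:near}
\beta\le\frac1{3a}\qquad\text{and}\qquad n\,D[h\min(1,\rho w)]\le L.
\end{equation}
\end{lemma}

\begin{proof}
Label each sample by a uniformly random index $i$ such that $x_i$ has that empirical distribution, and reject if there is none. Reject also if fewer than $n$ distinct labels occur. Otherwise, let $\mathbf j=(j_1,\dots,j_n)$ be the first $n$ distinct labels, and run $\psi$ on $x_{j_1},\dots,x_{j_n}$.

Under $D$, the sequence $\mathbf j$ is uniform. The expected number of repeated labels is at most $2n^2/N$, so more than $n$ repeats occur with probability at most $2\rho$. Hence $D$ is accepted with probability at least $0.99$.

Now fix $Q$ as in the statement, and write $w_i$ and $h_i$ for the values of $w$ and $h$ at $x_i$. Under $Q$, the labels are independent, and $i$ has probability $w_i/N$. Note that $\beta\ge3\eps$, so $n\beta\ge3L$. Also $n\rho\beta\le L$ by \eqref{eq:near}.

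\textbf{Typical sequences:}
Call a sequence $\mathbf j$ of distinct indices \emph{typical} if all $w_{j_l}$ are positive and
\[
\sum_l\min(1,|w_{j_l}-1|)\le100n\beta,\qquad \rho\sum_lh_{j_l}\le300L.
\]
A sum of independent $[0,1]$-valued variables with mean $\mu$ exceeds $x$ with probability at most $e^{2\mu-x}$. The first sum, taken over all $2n$ labels, has mean at most $8n\beta$, because $w\min(1,|w-1|)\le2|w-1|$. In the second condition, the distinct indices with $\rho w_i>1$ contribute at most $nD[h\one_{\rho w>1}]\le L$ in total. The other indices contribute terms $\rho h_i\in[0,1]$, whose sum over all $2n$ labels has mean at most $2L$. So the test produces an atypical sequence with probability at most $\delta^{252}+\delta^{295}$.

Let $\mathbf j$ be typical and $H=\sum_lh_{j_l}$. Then $H\le300\eps N\le100\beta N\le N/4$. Write $(N)_n=N(N-1)\cdots(N-n+1)$. The probability that the test produces $\mathbf j$ is at most
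\begin{equation}\label{eq:iid}
\prod_{l=1}^n\frac{w_{j_l}}{N-\sum_{l'<l}w_{j_{l'}}}\le\Big(1-\frac{2H}N\Big)^{-n}\,\frac{\prod_lw_{j_l}}{(N)_n}\le e^{1200L}\,\frac{\prod_lw_{j_l}}{(N)_n}.
\end{equation}

\textbf{A random input that imitates $Q$:}
Construct $I'$ by treating each position $i$ independently. With probability $\min(1,w_i)$ it keeps the label $i$. Otherwise, it receives a random label $j$, chosen with probability $h_j/(\beta N)$. A position with label $j$ holds the block $x_j$. Let $P(i,j)$ be the probability that position $i$ gets label $j$. Since $\sum_i(1-w_i)_+=\beta N$, we have $\sum_iP(i,j)=w_j$.

Choose $f$ with $|Qf-Df|\ge3\eps$. The sum of $f$ over the blocks of $I'$ has mean $NQf$ and variance at most $\beta N$. By Bernstein's inequality, $I'$ is at distance more than $2\eps$ from $I$, except with probability $e^{-N\eps^2/(3\beta)}\le\delta^a$. So $\psi$ accepts $I'$ with probability at most $2\delta^a$.

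The probability that $n$ distinct random positions of $I'$ carry the labels $\mathbf j$ is
\begin{equation}\label{eq:file}
\frac1{(N)_n}\sum_{i_1,\dots,i_n\text{ distinct}}\ \prod_lP(i_l,j_l)=\frac{\prod_lw_{j_l}}{(N)_n}\cdot\P(i_1,\dots,i_n\text{ are distinct}).
\end{equation}
On the right, the $i_l$ are independent, and $i_l=i$ with probability $P(i,j_l)/w_{j_l}$. In other words, $i_l=j_l$ unless $i_l$ \emph{moves}, which has probability $h_{j_l}/w_{j_l}\le\min(1,|w_{j_l}-1|)$. If it moves, it lands on $i$ with probability $(1-w_i)_+/(\beta N)$.

For typical $\mathbf j$, at most $200n\beta$ indices move with probability at least $1/2$. In that case, each of them lands on one of $j_1,\dots,j_n$, or on an earlier landing place, with probability at most $300n\beta/(\beta N)=300\rho$. The last factor in \eqref{eq:file} is therefore at least
\[
\tfrac12(1-300\rho)^{200n\beta}\ge\tfrac12e^{-O(n\rho\beta)}\ge e^{-O(L)},
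\]
with constants that do not depend on $a$.

Comparing \eqref{eq:iid} with \eqref{eq:file}, we see that the test accepts $Q$ with probability at most $\delta^{252}+\delta^{295}+e^{O(L)}\cdot2\delta^a$. For large $a$, this is at most $\delta^{200}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:io}]
Let a correct algorithm have cost $T$ on $I$. Apply Lemma~\ref{lem:test} with the constant $a$ of Lemma~\ref{lem:transfer}, so that $L/\eps\le n=O(T)$. Let $C_3$ be a constant that is large in terms of $a$ and $C_1$. Put $m=\lceil C_3\Gamma n\rceil$ and $u=L/(m\eps^2)$. We show that $T(A^*,D)=O(m)$. If $u<2$, this follows from Theorem~\ref{thm:alg}, so assume $u\ge2$.

From $n\le m/(C_3\Gamma)$ we get $n\le\sqrt{NL/\eps}/(C_3u)$. Together with $n\ge L/\eps$ and $N\ge L/\eps^2$, this gives
\[
u\le\frac1{C_3\eps},\qquad\rho\le\frac{\sqrt\eps}{C_3},\qquad n\rho\le\frac{L}{C_3^2u^2\eps}.
\]
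Let $\eta=C_1L\log(u)/m=C_1\eps^2u\log u$. We check \eqref{eq:near} for every $Q=wD$ with $\KL(Q\|D)\le\eta$. Pinsker's inequality gives $\beta\le\sqrt{C_1}\,\eps u\le\sqrt{C_1}/C_3$, which is the first condition. For the second, the region $w\le8$ contributes at most
\[
8n\rho\beta\le8\sqrt{C_1}\,L/C_3^2.
\]
For $w>8$ we have $\min(1,\rho w)\le\log w/\log(1/\rho)$, because $w/\log w$ is increasing there. We also have $w\log w\le2(w\log w-w+1)$. The function $w\log w-w+1$ is nonnegative everywhere, and its mean is $\KL(Q\|D)$. So the region $w>8$ contributes at most
\[
\frac{2n\eta}{\log(1/\rho)}\le\frac{2C_1L\log(1/\eps)/C_3}{\frac12\log(1/\eps)}=\frac{4C_1L}{C_3}.
\]
Thus \eqref{eq:near} holds for large $C_3$. Lemma~\ref{lem:transfer} gives a $(2n,\eta)$-tester for $D$, and Theorem~\ref{thm:core} applies.
\end{proof}

\section{Instance Optimality Gap}\label{sec:gap}

We now show that neither term in Theorem~\ref{thm:io} can be improved, and that Theorem~\ref{thm:main} is tight.

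\subsection{Verifying is cheaper than learning}

We use two known results about distributions on $[d]$, for large $d$ and small $\alpha$. Learning an unknown distribution to total variation distance $\alpha$, with probability $0.6$, requires $\Omega(d/\alpha^2)$ samples (see \cite{Can}). For any known $p$, one can distinguish $q=p$ from $d_{TV}(q,p)>\alpha$, with error probability $\delta'$, using $O\big((\sqrt{d\log(1/\delta')}+\log(1/\delta'))/\alpha^2\big)$ samples from $q$ \cite{DGPP}.

\begin{theorem}\label{thm:gap}
For both problems, the instance-optimality gap is $\Omega(\gamma)$. This holds in the sequential setting, and in the I/O model for every $N\ge L/\eps^2$.
\end{theorem}

\begin{proof}
Let $d=\lfloor\frac14\log_2\min(B,s,\eps^{-1})\rfloor$. We may assume that $d$ is at least a large constant times $L$, since otherwise $\gamma=O(1)$. In particular, $2^{d+1}\le\min(B,s,\eps^{-1/2})$.

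\textbf{The instances:}
Let $\omega=\lfloor B/2^d\rfloor/B$, or $\omega=2^{-d}$ if $B=\infty$. Then $2^{-d-1}\le\omega\le2^{-d}$. Reserve two consecutive letters for each subset $E\subseteq[d]$. For $i\in[d]$, define a block $x_i$ as follows. For each $E$, it puts mass $\omega$ on the first letter of $E$ if $i\in E$, and on the second letter otherwise. Any remaining mass goes to one fixed letter.

For a distribution $p$ on $[d]$, let $D_p$ be the law of $x_i$ with $i\sim p$. The signed measure $M(D_p)-M(D_q)$ has masses $\pm\omega(p(E)-q(E))$ on the two letters of $E$. Hence, in both distances,
\[
\|D_p-D_q\|=\omega\cdot d_{TV}(p,q).
\]
Put $\alpha=\eps/\omega$, so that $2^d\eps\le\alpha\le\sqrt\eps$.

\textbf{Fast instance-specific algorithms:}
Fix $p$, and consider the following test with error probability $\delta'$. It rejects if any sample is not one of the blocks $x_i$. Otherwise, it runs the identity test for $p$ at distance $\alpha/2$. Since $1/\eps\le1/\alpha^2$, we can afford to give it at least $2\log(1/\delta')/\eps$ samples. Suppose that $\|Q-D_p\|>\eps$. Then either $Q$ has mass more than $\eps/2$ outside the blocks $x_i$, or conditioning $Q$ on these blocks gives some $D_q$ with $d_{TV}(p,q)>\alpha/2$. In both cases the test accepts with probability at most $\delta'$.

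Run this test with $\delta'=\delta/2^{j+1}$ for $j=1,\dots,j_0$, and output $M(D_p)$ at the first acceptance. If all tests reject, run $A^*$ with failure probability $\delta/2$. This algorithm is correct. On $D_p$, the $j$th test is reached with probability at most $2^{1-j}$ and costs $O(j\sqrt{dL}/\alpha^2)$. Taking $j_0$ large, we conclude that $\OPT(D_p)=O(\sqrt{dL}/\alpha^2)$. The same bound holds for $\OPT(I)$ whenever $I$ consists of the blocks $x_i$.

\textbf{Lower bound:}
Let a correct algorithm have cost at most $T$ on every $D_p$. Stop it after $20T$ samples, and return any $q$ for which $M(D_q)$ is within $\eps$ of its output. This learns $p$ to distance $2\alpha$ with probability at least $2/3-1/20$. So $T=\Omega(d/\alpha^2)$.

In the I/O model, run the algorithm on an input of $N$ independent blocks from $D_p$, drawing each block when it is first read. The empirical distribution of the $N$ indices has expected distance at most $\sqrt{d/N}\le\sqrt d\,\eps\le\alpha/100$ from $p$. So we learn $p$ to distance $3\alpha$ with probability at least $2/3-1/20-1/100>0.6$, and again $T=\Omega(d/\alpha^2)$.

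In both settings, the gap is $\Omega(\sqrt{d/L})=\Omega(\gamma)$.
\end{proof}

\subsection{Short inputs}

\begin{theorem}\label{thm:short}
Let $N\ge L/\eps^2$, and suppose that $s^{\lfloor B/2\rfloor}\ge N$ or $S=\R$. Then the gap in the I/O model is $\Omega(\sqrt{L/(N\eps^3)})$.
\end{theorem}

\begin{proof}
For $z\in\{0,1\}^N$, we define an input $I_z$ whose blocks are all distinct. If $s^{\lfloor B/2\rfloor}\ge N$ and $S$ is finite, block $i$ consists of a tag of $\lfloor B/2\rfloor$ letters that identifies $i$, followed by $\lceil B/2\rceil$ copies of the letter $1+z_i$. If $S=\R$, it consists of $B$ copies of $z_i+i/(2N)$. In both cases, a correct answer determines the average of $z$ to within $2\eps$.

\textbf{Fast instance-specific algorithms:}
Fix $z$. Read each position independently with probability $\pi=\sqrt{4\log(2/\delta)/(\eps N)}$, which is at most $1$. If the blocks read are distinct and all occur in $I_z$, output the answer for $I_z$. Otherwise, read the whole input. On any ordering of $I_z$, this costs $\pi N=O(\sqrt{NL/\eps})$.

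An input at distance more than $\eps$ from $I_z$ contains fewer than $(1-\eps)N$ distinct blocks of $I_z$. So it has at least $\eps N/2$ positions with blocks outside $I_z$, or at least $\eps N/4$ disjoint pairs of positions with equal blocks. We miss all of these with probability at most $e^{-\pi^2\eps N/4}=\delta/2$. Thus the algorithm is correct, and $\OPT(I_z)=O(\sqrt{NL/\eps})$.

\textbf{Lower bound:}
Let a correct algorithm have cost at most $T$ on every $I_z$. Let the bits of $z$ be independent, all with mean $1/2+4\eps$ or all with mean $1/2-4\eps$. Their average deviates towards $1/2$ by at least $\eps$ with probability at most $e^{-2N\eps^2}\le\delta^2$. So the algorithm identifies the mean with error probability at most $\delta'=\delta+\delta^2\le4/9$. Each new block that it reads reveals one independent bit, which contributes relative entropy $O(\eps^2)$. By the chain rule and data processing,
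\[
O(T\eps^2)\ge(1-2\delta')\log\frac{1-\delta'}{\delta'}=\Omega(L).
\]
Dividing $T=\Omega(L/\eps^2)$ by the bound on $\OPT(I_z)$ proves the theorem.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABC} P. Afshani, J. Barbay, and T. M. Chan. Instance-optimal geometric algorithms. \emph{Journal of the ACM}, 64(1), 2017.
\bibitem{BGN} O. Ben-Eliezer, T. Grossman, and M. Naor. On the instance optimality of detecting collisions and subgraphs. arXiv:2312.10196, 2023.
\bibitem{BGK} M. Berta, L. Gavalakis, and I. Kontoyiannis. A third information-theoretic approach to finite de Finetti theorems. arXiv:2304.05360, 2023.
\bibitem{BV} M. Blanchard and V. Vor\'a\v{c}ek. Tight bounds for local Glivenko--Cantelli. arXiv:2308.01896, 2023.
\bibitem{BH} F. G. S. L. Brand\~ao and A. W. Harrow. Quantum de Finetti theorems under local measurements with applications. In \emph{STOC}, 2013.
\bibitem{BDF} M. Bun, R. Desai, and R. Ferreira Pinto Jr. Testing distributions against bounded distinguishers. arXiv:2607.15645, 2026.
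\bibitem{Can} C. L. Canonne. A short note on learning discrete distributions. arXiv:2002.11457, 2020.
\bibitem{Cha} S. Chatterjee. A simple invariance theorem. arXiv:math/0508213, 2005.
\bibitem{CCK} V. Chernozhukov, D. Chetverikov, and K. Kato. Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. \emph{Annals of Statistics}, 41(6), 2013.
\bibitem{CKL} D. Cohen, A. Kontorovich, and Y. Livshitz. Improved distribution estimation in $\ell_\infty$. arXiv:2605.30509, 2026.
\bibitem{DKLR} P. Dagum, R. Karp, M. Luby, and S. Ross. An optimal algorithm for Monte Carlo estimation. \emph{SIAM Journal on Computing}, 29(5), 2000.
\bibitem{DLSV} T. Dang, J. C. H. Lee, M. Song, and P. Valiant. Optimality in mean estimation: beyond worst-case, beyond sub-Gaussian, and beyond $1+\alpha$ moments. arXiv:2311.12784, 2023.
\bibitem{DGPP} I. Diakonikolas, T. Gouleakis, J. Peebles, and E. Price. Sample-optimal identity testing with high probability. In \emph{ICALP}, 2018.
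\bibitem{IS} Yu. I. Ingster and I. A. Suslina. \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer, 2003.
\bibitem{KR} T. Klein and E. Rio. Concentration around the mean for maxima of empirical processes. \emph{Annals of Probability}, 33(3), 2005.
\bibitem{Kol} V. Koltchinskii, C. T. Abdallah, M. Ariola, P. Dorato, and D. Panchenko. Improved sample complexity estimates for statistical learning control of uncertain systems. \emph{IEEE Transactions on Automatic Control}, 45(12), 2000.
\bibitem{KP} A. Kontorovich and A. Painsky. Distribution estimation under the infinity norm. arXiv:2402.08422, 2024.
\bibitem{LT} M. Ledoux and M. Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem{Mon} A. Montanari. Estimating random variables from random sparse observations. \emph{European Transactions on Telecommunications}, 19(4), 2008.
\bibitem{NRTT} S. Narayanan, V. Rozho\v{n}, J. T\v{e}tek, and M. Thorup. Instance-optimality in I/O-efficient sampling and sequential estimation. In \emph{FOCS}, 2024. arXiv:2410.14643.
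\bibitem{RT} P. Raghavendra and N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. In \emph{SODA}, 2012.
\bibitem{Stein} C. Stein. A two-sample test for a linear hypothesis whose power is independent of the variance. \emph{Annals of Mathematical Statistics}, 16(3), 1945.
\end{thebibliography}

\appendix

\section{Deferred Proofs from Preliminaries}\label{sec:deferred}

\begin{proof}[Proof of Lemma~\ref{lem:union}]
Let $Z_l$ be the supremum in Fact~\ref{fact:tal} for the class $\cG_l$. Applying that fact with deviation $\E Z_l+x$ gives
\[
\P(Z_l\ge2\E Z_l+x)\le2\exp\left(-\frac{nx^2}{2v+7bx}\right).
\]
Take a union bound over $l$ and integrate over $x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Let $U_i$ be independent and uniform on $[0,1]$. Then $a_i(t)=\E\big[w_i\one_{U_iw_i<a_i(t)}\big]$. By Jensen's inequality, it suffices to prove the bound for the functions $w_i\one_{U_iw_i<a_i(t)}$, with $U$ fixed. The sets $\{i:U_iw_i<a_i(t)\}$ are nested, so they are prefixes of a single ordering of the indices. The claim is now Doob's $L_2$ maximal inequality for the partial sums of $\xi_iw_i$ in that ordering.
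\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lind}]
We may assume that $v>0$. Let $V$ be the random vector with the $2|\cG|$ coordinates $\pm(g(X)-Dg)$. Let $U$ be $K^{-1/2}$ times a sum of $K$ independent copies of $V$. The two vectors have mean zero and the same covariance. Their coordinates are bounded by $b'=\sqrt Kb$, and so have third absolute moments at most $b'v$. For independent copies $V_i$ and $U_i$, the expected largest coordinates of $\sum_{i\le n}V_i$ and $\sum_{i\le n}U_i$ are $nR_n(\cG)$ and $\sqrt K\,nR_{Kn}(\cG)$, respectively.

Define $\beta$ by $1/\beta=b'+\sqrt{nv}/\Lambda$, and let
\[
\Phi(y)=\frac1\beta\log\sum_je^{\beta y_j},\qquad\pi_j(y)=\frac{e^{\beta y_j}}{\sum_le^{\beta y_l}}.
\]
Then $0\le\Phi(y)-\max_jy_j\le\Lambda/\beta$. The third derivative of $\theta\mapsto\Phi(y+\theta z)$ is $\beta^2$ times the third central moment of $z_j$ for $j\sim\pi(y+\theta z)$. If $\|z\|_\infty\le b'$ and $0\le\theta\le1$, its absolute value is therefore at most $8e^2\beta^2\sum_j\pi_j(y)|z_j|^3$.

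Replace the $V_i$ by the $U_i$ one at a time. In each step, expand $\Phi$ to second order around the sum of the other $n-1$ vectors. The terms of order at most two have equal expectations, and the remainders have expectation $O(\beta^2b'v)$. Hence
\[
\sqrt K\,nR_{Kn}(\cG)-nR_n(\cG)\le\Lambda/\beta+O(n\beta^2b'v)=O\big(\sqrt{nv}+b'\Lambda^2\big).
\]
Divide by $\sqrt K\,n$.
\end{proof}

\end{document}
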